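\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\def\Ent{\mathbf H}
\def\Inf{\mathbf I}
\def\F{\mathbb F}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcounter{scheme}
\newcommand\schemebox[3]{\par\medbreak\refstepcounter{scheme}\label{#2}%
\begin{center}\setlength\fboxsep{6pt}%
\fbox{\parbox{0.9\textwidth}{{\bf Scheme \thescheme: #1}\par\smallskip\slshape #3}}%
\end{center}}

\title{\bf Short proofs of the degree bounds\\ for on-line secret sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In on-line secret sharing the participants arrive in an unknown order, and each
must be given a final share on arrival. Csirmaz and Tardos proved that the
maximal degree $d\ge2$ of the access structure is an upper bound on the on-line
complexity which is never attained, but can be approached arbitrarily closely.
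We give short proofs of both halves of this result.

For the lower bound we list the shares of an independent set greedily by
conditional entropy and apply the chain rule. For the upper bound we run two
elementary schemes side by side, with the same argument for graphs and
hypergraphs. On $n$ participants this gives complexity at most $d-1/(3n^2)$,
where the known gain for general access structures was exponentially small. The
results of Csirmaz and Tardos on trees, long paths and cycles follow at once.
\end{abstract}

\section{Introduction}

A secret sharing scheme lets a dealer hand out shares of a secret so that some
coalitions can compute it and the others learn nothing \cite{shamir}. An
{\em access structure} is a hypergraph $\Gamma$ on the set of participants whose
hyperedges are nonempty and do not contain one another. A set is {\em qualified}
if it contains a hyperedge. A {\em scheme} consists of a secret $s$ and one share
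for each participant; these are jointly distributed random variables with finite
ranges, and the entropy $\Ent(s)$ is positive. The scheme {\em realizes} $\Gamma$
if the shares of each qualified set determine $s$ and the shares of every other
set are independent of $s$. Its {\em complexity} is the largest entropy of a
share divided by $\Ent(s)$, and $\sigma(\Gamma)$ is the infimum of the
complexities of the schemes realizing $\Gamma$.

The {\em degree} of a participant is the number of hyperedges containing him. If
the maximal degree $d$ is positive, then $1\le\sigma(\Gamma)\le d$
\cite{capocelli,ito}. For graphs Stinson \cite{stinson} proved
$\sigma\le(d+1)/2$. Capocelli {\em et al.} \cite{capocelli} showed that the path
on four vertices has $\sigma\ge3/2$. Hence the $n$-vertex path $P_n$ for $n\ge4$
and the $n$-vertex cycle $C_n$ for $n\ge5$ have $\sigma=3/2$.

\subsection{On-line secret sharing}

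Csirmaz and Tardos \cite{CT} introduced the model in which the participants come
one at a time, and the dealer sees only the hyperedges formed by those already
present. The resulting {\em on-line complexity} is denoted by $o(\Gamma)$. Their
{\em first-fit} scheme gives $o(\Gamma)\le d$, and their central result locates
the truth on both sides of this bound: first-fit can always be improved, but for
suitable graphs only by an arbitrarily small amount.

The related evolving schemes of Komargodski, Naor and Yogev \cite{KNY} have no
bound on the number of participants; see \cite{mazor} for an exponential lower
bound and \cite{alon} for constructions. There the share size is studied as a
function of the arrival time. For the degree bounds we know of no proof other
than the one in \cite{CT}.

\subsection{Our contribution}

The main theorem is the following.

\begin{theorem}\label{thm:main}
{\rm(i)} Let $G$ be the graph formed by a star with $d\ge2$ edges and $m$
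isolated vertices. Then
$$
 o(G)\ge\frac{d(m+1)}{m+1+\binom d2}=d-\frac{d^3-d^2}{2m+2+d^2-d}.
$$
{\rm(ii)} Every access structure $\Gamma$ of maximal degree $d$ has
$o(\Gamma)\le d$. If $d\ge2$, there are $n$ participants, and all hyperedges
have size at most $r$, then
$$
 o(\Gamma)\le d-\frac{\lfloor d/2\rfloor}{rd(n-1)}\le d-\frac1{3r(n-1)}.
$$
\end{theorem}

Part (i) is Theorem 5.3 of \cite{CT}.\footnote{Numbering follows the arXiv
version. The denominator is printed there as $2m+2+d^2+d$. The last sign is a
misprint: the proof in \cite{CT} yields the formula above, and the printed one
would give $o(P_3)\ge3/2$, whereas $o(P_3)=1$.} Part (ii) contains Theorems 1.1,
1.4(i) and 1.5 of \cite{CT}. The last two give the bounds $d-1/(2dn)$ for graphs
and $d-1/(ndM+nd^2+n)$ in general, where $M=\min(rn^{2r-3},3^{n-1})$ and
$r\ge2$. Ours implies the first with $r=2$. It implies the second because we may
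assume $r\le n$, and then $r\le M$. (All these improvements need $d\ge2$, as
$o(\Gamma)\ge1$.) Csirmaz and Tardos asked how far their exponentially small
gain can be increased; by (ii) it is always at least $1/(3n^2)$.

The other theorems stated in the introduction of \cite{CT} are contained in the
next two.

\begin{theorem}\label{thm:trees}
For every $n\ge2$ there is an $n$-vertex tree $T_n$ with
$o(T_n)\ge\lfloor\sqrt n\rfloor/2$, and an $n$-vertex graph $G_n$ with
$\sigma(G_n)=1$ and $o(G_n)\ge\sqrt n/3$.
\end{theorem}

\begin{theorem}\label{thm:paths}
{\rm(i)} We have $o=\sigma$ for $P_n$ with $n\le5$ and for $C_n$ with $n\le6$.

\noindent{\rm(ii)} We have $o>\sigma$ for all longer paths and cycles.

\noindent{\rm(iii)} For $n\ge2$,
$$
 2-\frac1{4n}\ge o(C_{n+1})\ge o(P_n)\ge2-\frac1{\lfloor n/2\rfloor}\ge2-\frac4n.
$$
\end{theorem}

The proof of the lower bound in \cite{CT} builds a compatible system of entropy
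functions on all induced substructures, passes to a limit by compactness,
averages over automorphisms, and then adds up $2d+1$ inequalities. The path $P_6$
is treated separately (with the bound $7/4$, where we get $5/3$). We keep their
graph and their final telescoping sum, and replace the rest by a greedy
renumbering of the shares. The same lemma covers $P_6$. The underlying principle,
that conditioning on a few variables leaves little correlation among the others,
is familiar from correlation rounding \cite{RT}.

For the upper bound, \cite{CT} constructs an on-line star packing of a graph and
then alters it at the most heavily loaded vertices. The extension to hypergraphs
is outlined, and it reserves randomness for every pair of disjoint sets of size
below $r$. From there we take the idea of trading the load of participants who
complete $d$ hyperedges against that of the others, and the idea of giving
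common randomness to pairs. Our Scheme~\ref{sch:anchor} is a form of their
on-line version of Stinson's decomposition \cite{stinson}. The new point is
Scheme~\ref{sch:keys}: keys held by two participants suffice for hyperedges of
any size. Behind it is replicated sharing \cite{ito,BL}, applied to the identity
$\bigwedge U\vee\bigwedge V=\bigwedge_{x\in U,\,y\in V}(x\vee y)$. The two schemes
do not interact, so each can be checked on its own.

\subsection{Organization}

Section~\ref{sec:def} fixes the model, and Section~\ref{sec:ff} recalls
first-fit. Section~\ref{sec:lower} proves Theorem~\ref{thm:main}(i) and derives
the results on trees and long paths. Section~\ref{sec:upper} proves
Theorem~\ref{thm:main}(ii). No result of \cite{CT} is assumed. The small cases
in Theorem~\ref{thm:paths}(i) are not needed elsewhere; we verify them in the
Appendix, following \cite{CT}.

\section{On-line secret sharing schemes}\label{sec:def}

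The dealer knows $\Gamma$ and has a secret $s$ together with a finite stock of
random variables, all with a fixed joint distribution. When a participant $v$
arrives, she is not told which vertex of $\Gamma$ he is. She is shown his
{\em backward edges}, the hyperedges whose last member is $v$. The other
hyperedges containing $v$ are his {\em forward edges}. She then assigns him a
variable from the stock, and her choice depends only on the hypergraph seen so
far. This {\em on-line scheme} realizes $\Gamma$ if the assigned shares do so for
every order of arrival. Its complexity is the largest entropy in the stock
divided by $\Ent(s)$, and $o(\Gamma)$ is the infimum of these complexities.

Clearly $o(\Gamma)\ge\sigma(\Gamma)$. Passing to an induced subgraph does not
increase $o$, since its vertices may be the first to arrive.

In our constructions the participants are named $1,\dots,n$ in order of arrival,
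and $b(v)$ is the number of backward edges of $v$. Thus $v$ has at most $d-b(v)$
forward edges. Shares are tuples over a prime field $\F$ with more than $n$
elements. A {\em pad} is a uniform element of $\F$, independent of the secret and
of the other pads. Privacy is always checked by the usual criterion for linear
schemes \cite{KW}.

\begin{lemma}\label{lem:zero}
Let the shares of a set $B$ be linear functions of the secret and the pads. If
for each value of the secret some values of the pads make all these shares zero,
then they are independent of the secret.
\end{lemma}

\begin{proof}
Write the shares of $B$ as $L(s,\rho)$, where $\rho$ is the vector of pads, and
let $L(s,\rho_s)=0$. Then $L(s,\rho)=L(0,\rho-\rho_s)$, and $\rho-\rho_s$ is
uniform given any value of $s$.
\end{proof}

\section{The first-fit scheme}\label{sec:ff}

This scheme from \cite{CT} shares the secret additively within each hyperedge.

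\schemebox{First-fit}{sch:ff}{The secret is a uniform $s\in\F$. On arrival, $v$
receives $d-b(v)$ pads. For each backward edge $E$ of $v$, let $x(E,u)$ be an
unused pad of $u$ for $u\in E-v$, and give $v$ the element
$x(E,v)=s-\sum_{u\in E-v}x(E,u)$.}

Everybody receives $d$ elements, nobody runs out of pads, and each hyperedge
finds $s$ by addition. Given an unqualified set $B$, choose a member outside $B$
in each hyperedge $E$. Prescribe $x(E,u)=s$ for this member and $x(E,u)=0$ for
the others. Set the pads accordingly, and the unused ones to zero. The prescribed
values in $E$ add up to $s$, so the last member of $E$ also gets his prescribed
value. Now $B$ holds only zeros, and Lemma~\ref{lem:zero} applies. This proves
$o(\Gamma)\le d$.

\section{The entropy bound}\label{sec:lower}

\begin{lemma}\label{lem:lower}
Let the graph $G$ have an independent set $I$ of size $m+d$ and a vertex $v$ with
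exactly $d\ge2$ neighbors in $I$. Put $e=1$ if some vertex has exactly one
neighbor in $I$, and $e=0$ otherwise. If an on-line scheme of complexity $\alpha$
realizes $G$, then
$$
 (m+1)(d-\alpha)\le\binom d2(\alpha-e).
$$
\end{lemma}

\begin{proof}
Normalize entropy so that $\Ent(s)=1$, and let $I$ arrive first. The dealer sees
no edge, so she hands out the same $N=m+d$ shares whatever the order within $I$.
Together they are independent of $s$.

Let $D$ consist of any $d$ of these shares. It can happen that they go to the
neighbors of $v$, and that $v$ comes next. Let $Y$ be his share in that case. If
$X\in D$ and $R$ is a set of the $N$ shares disjoint from $D$, then $(R,Y)$ is
independent of $s$, while $(X,Y)$ determines $s$. Therefore
\begin{equation}\label{eq:drop}
 \Ent(X\mid R,Y,s)=\Ent(X\mid R,Y)-\Inf(X;s\mid R,Y)\le\Ent(X\mid R)-1.
\end{equation}

Number the $N$ shares greedily: let $X_k$ be one of the remaining shares whose
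entropy given $X_1,\dots,X_{k-1}$ is largest, and call this entropy $h_k$.
Conditioning does not increase entropy, so $\alpha\ge h_1\ge\dots\ge h_N$. Also
$h_N\ge e$: if some vertex has just one neighbor in $I$, then (\ref{eq:drop})
holds for that vertex with $D=\{X_N\}$ and $R=\{X_1,\dots,X_{N-1}\}$.

For $1\le k\le m+1$ take $R=\{X_1,\dots,X_{k-1}\}$ and
$D=\{X_k,\dots,X_{k+d-1}\}$. By the chain rule, (\ref{eq:drop}) and the greedy
choice,
\begin{align*}
 h_k+\dots+h_{k+d-1}&=\Ent(D\mid R)=\Ent(D\mid R,s)\\
 &\le\Ent(Y)+\sum_{X\in D}\Ent(X\mid R,Y,s)\le\alpha+d(h_k-1).
\end{align*}
In other words, $d-\alpha\le\sum_{j=1}^{d-1}(h_k-h_{k+j})$. Summing over $k$ gives
$$
 (m+1)(d-\alpha)\le\sum_{j=1}^{d-1}\sum_{i=1}^{j}(h_i-h_{m+1+i})
 \le\binom d2(\alpha-e).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $v$ be the center of the star, let $I$ contain all other vertices, and solve
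for $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
The cases $n<4$ are trivial. Otherwise put $d=\lfloor\sqrt n\rfloor$ and
$m=n-d-2$. Then $m+1\ge d^2-d-1\ge\binom d2$, so the graph $G$ of
Theorem~\ref{thm:main}(i) has $o(G)\ge d/2\ge\sqrt n/3$. Add one more vertex to
$G$. If it is joined to the center and to the $m$ isolated vertices, we get
$T_n$. If it is left isolated, we get $G_n$. Finally $\sigma(G_n)=1$: give a pad
$\rho$ to the center and $s-\rho$ to each leaf.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}(ii) and (iii)]
The first inequality in (iii) is Theorem~\ref{thm:main}(ii), proved below, with
$d=r=2$. The second holds because $P_n$ is an induced subgraph of $C_{n+1}$. The
third is trivial for $n<4$. Otherwise let $N=\lfloor n/2\rfloor$, number the
vertices along the path, and take $I=\{1,3,\dots,2N-1\}$. Vertex $2$ has two
neighbors in $I$ and vertex $2N$ has one. Lemma~\ref{lem:lower} gives
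$(N-1)(2-\alpha)\le\alpha-1$, that is, $\alpha\ge2-1/N$. For $n\ge6$ this is at
least $5/3>3/2$, which proves (ii).
\end{proof}

\section{Below the maximal degree}\label{sec:upper}

Assume $d\ge2$ and, as we may, $r\le n$. We give two schemes. The first is never
worse than first-fit, and is better for the participants with $b(v)<d$. The
second is better for those with $b(v)=d$, and costly for the others. A small
proportion of the second added to the first is better for everybody.

The first scheme applies first-fit to the values $f(t)$ of a secret polynomial,
with one change. When $f(t)$ is shared, participant $t$ needs no pads: he uses a
single element, his {\em anchor}, in all his forward edges.

\schemebox{Anchors}{sch:anchor}{The secret is a uniform polynomial $f$ over $\F$
of degree less than $r$. On arrival, $v$ receives $(r-1)(d-b(v))$ pads.

\smallskip
For each backward edge $E$ of $v$, choose an $r$-element set $T_E$ with
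$E\subseteq T_E\subseteq\{1,\dots,n\}$. For $t\in T_E$ and $u\in E-v$, let
$x(E,t,u)$ be the anchor of $u$ if $t=u$, and an unused pad of $u$ otherwise.
For each $t\in T_E$ give $v$ the element
$$x(E,t,v)=f(t)-\sum_{u\in E-v}x(E,t,u).$$
The anchor of $v$ is $x(E,v,v)$ for his first backward edge $E$. If he has no
backward edge, he receives one extra pad as his anchor.}

\begin{lemma}\label{lem:anchor}
Scheme~\ref{sch:anchor} realizes $\Gamma$ and gives $v$ exactly
$(r-1)d+\max(1,b(v))$ field elements.
\end{lemma}

\begin{proof}
A backward edge costs $v$ exactly $r$ elements and a forward edge uses $r-1$ of
his pads. So the pads suffice and the count is as stated. A hyperedge $E$ finds
$f$ at the $r$ points of $T_E$, and hence finds $f$.

Let $B$ be unqualified. For each $E$ and $t\in T_E$ choose a member of
$E\setminus B$, taking $t$ himself if $t\in E\setminus B$. Prescribe
$x(E,t,u)=f(t)$ for this member and $x(E,t,u)=0$ for the others. The value
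prescribed for $x(E,t,t)$ is $0$ if $t\in B$ and $f(t)$ if $t\notin B$. It does
not depend on $E$, so all uses of an anchor call for the same value. Set the
pads accordingly, and the unused ones to zero. For each $E$ and $t$ the
prescribed values add up to $f(t)$, so by induction on the time of arrival all
computed elements take their prescribed values too. Then $B$ holds only zeros,
and Lemma~\ref{lem:zero} applies.
\end{proof}

In the second scheme a single element serves two backward edges at once.

\schemebox{Pair keys}{sch:keys}{The secret is a uniform $s\in\F$. For every
unordered pair $\{x,y\}$ with $x,y<n$, allowing $x=y$, prepare a list of $d$
pads, called its keys. On arrival, $v<n$ receives the first $d-b(v)$ keys of
each of the $n-1$ pairs containing him.

\smallskip
Arrange the backward edges of $v$ into $\lceil b(v)/2\rceil$ couples $(E,E')$,
coupling one edge with itself if $b(v)$ is odd. For each couple, take the first
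unused key of every pair in the set
$$\bigl\{\{x,y\}: x\in E-v,\ y\in E'-v\bigr\},$$
and give $v$ the secret minus the sum of these keys.}

\begin{lemma}\label{lem:keys}
Scheme~\ref{sch:keys} realizes $\Gamma$ and gives $v$ at most
$(n-1)(d-b(v))+\lceil b(v)/2\rceil$ field elements.
\end{lemma}

\begin{proof}
The count is clear. A couple that uses a key of $\{x,y\}$ contains a forward edge
of $x$, and different couples have no edge in common. So at most $d-b(x)$ keys of
this pair are ever used, and $x$ holds all of them. The same goes for $y$. Every
pair used by the couple $(E,E')$ meets both $E$ and $E'$, so both hyperedges can
compute $s$.

Let $B$ be unqualified. For each couple $(E,E')$ whose last member $v$ lies in
$B$, choose $x\in E\setminus B$ and $y\in E'\setminus B$, and set the key of
$\{x,y\}$ used by this couple to $s$. Set all other keys to zero. No key is used
twice, so $B$ holds only zeros, and Lemma~\ref{lem:zero} applies.
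\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Put $K=rd(n-1)$. Run $K-1$ copies of Scheme~\ref{sch:anchor} and $r$ copies of
Scheme~\ref{sch:keys}, all independent. The joint secret consists of $rK$ uniform
field elements. A participant with $b(v)=d$ receives
$$
 (K-1)rd+r\lceil d/2\rceil=rKd-r\lfloor d/2\rfloor
$$
elements. A participant with $b(v)<d$ receives at most
$$
 (K-1)(rd-1)+rd(n-1)=rKd-(rd-1)\le rKd-r\lfloor d/2\rfloor.
$$
So the complexity is at most $d-\lfloor d/2\rfloor/K$. The last inequality of the
theorem follows from $\lfloor d/2\rfloor\ge d/3$.
\end{proof}

\section{Conclusion}

Consider the smallest possible gain $d-o(\Gamma)$ over the access structures with
$n$ participants and maximal degree $d\ge2$. It is at least $1/(3n^2)$, and the
path shows that it is at most $1/\lfloor n/2\rfloor$. If the hyperedges have
bounded size, its order is exactly $1/n$. We do not know the right order for
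hyperedges of unbounded size.

\section*{Appendix}

We prove Theorem~\ref{thm:paths}(i). The method is that of \cite{CT}, and the
scheme for $C_6$ is theirs, written in coordinates that show its symmetry.

In $C_3$, $C_4$, $C_5$ and the matching with two edges, every isomorphism between
induced subgraphs extends to an automorphism. For such a graph the dealer can
keep extending an induced embedding of the graph seen so far, and hand out the
corresponding shares of an off-line scheme. So $o=\sigma$ for these three cycles.
As $\sigma(C_4)=1$, the claim follows for $P_2$ and $P_3$. Each of $P_4$, $P_5$
and $C_6$ has $\sigma=3/2$ and is an induced subgraph of $C_6$. It remains to
show $o(C_6)\le3/2$.

Work over $\F_2$, with secret $(y,z)$. For the matching with edges $pp'$ and
$qq'$, choose eight bits uniformly subject to
$$
 k_{pq}+k_{pq'}+k_{p'q}+k_{p'q'}=z,\qquad u_p+u_{p'}=u_q+u_{q'}=y.
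$$
Each of these four vertices $x$ gets the three bits carrying his name. Their sum
$S_x$ satisfies $S_p+S_{p'}=S_q+S_{q'}=y+z$. Complete the matching to the cycle
$p',p,w,q,q',w'$, with shares
$$
 w:\ (k_{pq}+z,\ u_{p'},\ S_{q'}),\qquad w':\ (k_{p'q'}+z,\ S_p,\ u_q).
$$
Every edge finds $z$ and one of $y$ and $y+z$. A non-adjacent pair from the
matching sees three of the $k$'s and one $u$ from each edge, and so learns
nothing. The share of $w$ is a function of those of $p',q'$, and the share of
$w'$ is a function of those of $p,q$. The only other maximal independent set is
$\{w,w'\}$. Lemma~\ref{lem:zero} applies to it, with $k_{pq}=k_{p'q'}=z$,
$k_{p'q}=u_p=u_{q'}=y$, $k_{pq'}=y+z$ and $u_{p'}=u_q=0$. Exchanging the roles of
$q$ and $q'$ realizes a second $6$-cycle, with the same four shares on the
matching.

As long as the dealer sees neither an induced $P_3$ nor three independent
vertices, she embeds the participants into the matching. During this stage they
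lie on two opposite edges of the true cycle. Her embedding therefore extends to
an isomorphism from the true cycle onto one of our two cycles. Once a triple of
either kind appears, she can locate every participant, present or future, because
the other three vertices have distinct neighborhoods in the triple. She then
picks such an isomorphism and follows it. Shares have three bits and the secret
has two, so $o(C_6)\le3/2$.\qed

\end{document}
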